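\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An auto-conditioned primal-dual level method beyond the $\cO(1/\epsilon)$ rate\\ for nonlinear saddle point and function constrained problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Primal-dual methods solve smooth convex problems with $m$ nonlinear constraints, and the associated saddle point problems, with $\cO(1/\epsilon)$ evaluations of the functions and of Jacobian-vector products. Methods with the accelerated count $\cO(1/\sqrt{\epsilon})$ use the whole Jacobian in every step. We determine the deterministic complexity in the product model, in high dimension and up to powers of $\log m$. It equals
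\[
\sqrt{LD^2/\epsilon}+\min\big\{m,\ (GD/\epsilon)^{2/3}\big\},
\]
where the dual variable lies in the simplex, $L$ bounds the curvature of each function, $G$ bounds the differences between their gradients, and $D$ is the primal diameter. Thus the exponent of $1/\epsilon$ is $2/3$, and the number of constraints adds to the cost of unconstrained minimization instead of multiplying it. To our knowledge, this exponent was previously attained only for affine functions. The upper bound is achieved by the auto-conditioned primal-dual level (AC-PDL) method, which needs neither $L$ nor $G$ and certifies its own duality gap. Without any change, it is also near-optimal for weakly smooth and nonsmooth functions. The main step shows that the variation of the Jacobian can be absorbed by the analysis of acceleration, so that only one fixed matrix has to be learned for each constant-factor reduction of the gap.
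\end{abstract}

\section{Introduction}
This paper concerns the saddle point problem
\begin{equation}\label{eq:sp}
\min_{x\in X}\max_{y\in Y}\ \ip{F(x)}{y}-g(y),\qquad F=(f_1,\dots,f_m).
\end{equation}
Here $X\subset\R^n$ is a nonempty compact convex set of diameter at most $D>0$, $Y$ is a nonempty closed convex subset of the simplex $\cS:=\{y\in\R^m_+:\sum_i y_i=1\}$, and $g:Y\to\R$ is convex and continuous. The functions $f_i:\R^n\to\R$ are convex, and for some $L,G\ge0$ and $\rho\in[0,1]$ they satisfy
\begin{equation}\label{eq:LG}
\|\nabla f_i(x)-\nabla f_i(x')\|\le L\|x-x'\|^{\rho}\ \ (x,x'\in\R^n),\qquad
\|\nabla f_i(x)-\nabla f_j(x)\|\le G\ \ (x\in X).
\end{equation}
The smooth case is $\rho=1$. If $\rho=0$, then $\nabla f_i$ is a fixed selection of subgradients. Adding one function to all the $f_i$ does not change $G$.

With $Y=\cS$ and $g=0$, problem \eqref{eq:sp} is the minimization of $\max_i f_i$. Other choices of $Y$ and $g$ give distributionally robust problems. By Lagrange duality, \eqref{eq:sp} also contains the function constrained problem
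\begin{equation}\label{eq:fc}
f^*:=\min_{x\in X}\{f(x):\ c_i(x)\le0,\ i=1,\dots,m\}.
\end{equation}
A bilinear problem with objective $f(x)+\ip{Ax}{y}-g(y)$ and $\|y\|_1\le R$ is obtained from the $2m$ functions $f(x)\pm R(Ax)_i$.

We regard $X$, $Y$ and $g$ as known. Let $J(x)\in\R^{m\times n}$ be the Jacobian of $F$. The map $F$ is accessed through the oracle
\begin{equation}\label{eq:oracle}
(x,u,y)\in X\times\R^n\times\R^m\ \longmapsto\ \big(F(x),\ J(x)u,\ J(x)^\top y\big).
\end{equation}
The last output is the gradient of the Lagrangian. With automatic differentiation, one call costs a small multiple of one evaluation of $F$, whereas the whole Jacobian can cost $m$ times as much \cite{GW}. For bilinear problems, \eqref{eq:oracle} is essentially the single oracle $(\nabla f(x),Ax,A^\top y)$ considered in \cite{OX,LL}. Let
\[
\Phi(x):=\max_{y\in Y}\{\ip{F(x)}{y}-g(y)\},\qquad \Psi(y):=\min_{x\in X}\{\ip{F(x)}{y}-g(y)\},\qquad \Phi^*:=\min_{X}\Phi .
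\]
We call $(\hat x,\hat y)\in X\times Y$ an $\epsilon$-solution if $\Phi(\hat x)-\Psi(\hat y)\le\epsilon$.

\subsection{Smoothing and primal-dual methods}
For $\rho=1$, Nesterov's entropy smoothing \cite{Nes05} followed by an accelerated gradient method minimizes $\Phi$ to accuracy $\epsilon$ with
\begin{equation}\label{eq:old}
\cO\Big(\sqrt{LD^2/\epsilon}+\sqrt{\ln m}\;GD/\epsilon\Big)
\end{equation}
oracle calls. Primal-dual methods also have $\cO(1/\epsilon)$ complexity, both for bilinear problems \cite{CP,CLO} and for nonlinear ones \cite{Nem04,HA,BDL}. Lan and Li \cite{LL} attained the Euclidean counterpart of \eqref{eq:old} for bilinear problems without knowing the operator norm or the smoothness constant. They called such methods auto-conditioned. Parameter-free augmented Lagrangian methods of the same order appear in \cite{SGW}.

The order $1/\epsilon$ is usually described as optimal, in view of the lower bounds in \cite{Nem92,OX}. Those bounds measure the multipliers in the Euclidean norm. For problem \eqref{eq:fc}, however, Slater's condition bounds the $\ell_1$-norm of the multipliers, and Lipschitz continuity bounds each constraint gradient separately. This is the normalization in \eqref{eq:sp}--\eqref{eq:LG}, and for it those bounds do not give the order $1/\epsilon$.

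\subsection{Methods based on Jacobians or cutting planes}
If every step may use the whole Jacobian, then $\cO(\sqrt{LD^2/\epsilon})$ steps suffice \cite[Section 2.3]{Nes04}, \cite{ZL}. Parameter-free versions are given in \cite{Lan15,DLL}. In the model \eqref{eq:oracle} this amounts to $\cO(m\sqrt{LD^2/\epsilon})$ calls. The sliding method of Zhang and Lan \cite{ZL} replaces the Jacobians by products, but it needs $\cO(1/\epsilon)$ of them.

For small $m$, one can instead run a cutting-plane method in $y$ with an accelerated method inside it \cite{Gla,Xu}. Again the two costs multiply. Fomin and Gasnikov \cite{FG} recently showed that such inner problems need not be solved accurately. We know of no earlier bound for \eqref{eq:sp} in which $m$ and $\sqrt{LD^2/\epsilon}$ are added.

\subsection{Matrix games}
When the $f_i$ are linear, \eqref{eq:sp} is a matrix game. Karmarkar, O'Carroll and Sidford \cite{KOS1,KOS2} showed that such games over a ball and a simplex can be solved with $\widetilde\cO(\epsilon^{-2/3})$ matrix-vector products. This matches a lower bound of Kornowski and Shamir \cite{KS}, and it is the closest earlier work. Their methods gradually learn a low-rank approximation of the payoff matrix, so they rely on that matrix being fixed.

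For nonlinear $F$, the matrix changes at every step, and treating each linearization as a new game loses the whole gain. Indeed, an accelerated method makes $T\approx\epsilon^{-1/2}$ steps on regions of radius about $T^{-1/2}$. Solving these games separately suggests a cost of $T\,(T^{-1/2}/\epsilon)^{2/3}\approx1/\epsilon$. In the different model where the $f_i$ are queried one at a time, ball-oracle methods use $\widetilde\cO(m\epsilon^{-2/3}+\sqrt m/\epsilon)$ queries for smooth functions \cite{CJJS}. This leaves the following questions.
\begin{center}
\emph{What is the complexity of problem \eqref{eq:sp} when the coupling is nonlinear?\\ Can it be attained without knowing the constants of the problem?}
\end{center}

\subsection{Contributions and organization}
We answer both questions, up to powers of $\lambda:=1+\ln m$.

Firstly, we propose the \emph{auto-conditioned primal-dual level (AC-PDL)} method, and we prove that it finds an $\epsilon$-solution of \eqref{eq:sp} with
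\begin{equation}\label{eq:main}
\cO\left(1+\Big(\frac{\lambda LD^{1+\rho}}{\epsilon}\Big)^{\frac{2}{1+3\rho}}+\min\left\{m\lambda,\ \Big(\frac{\lambda GD}{\epsilon}\Big)^{\frac23}\right\}\right)
\end{equation}
oracle calls (Theorem~\ref{thm:main}). The method does not use $L$, $\rho$ or $G$, and $\epsilon$ enters only its stopping test. For smooth functions, \eqref{eq:main} replaces $\epsilon^{-1}$ in \eqref{eq:old} by $\epsilon^{-2/3}$. It also replaces the product $m\sqrt{LD^2/\epsilon}$ by a sum, with no dependence on $G$.

Secondly, we derive the corresponding bounds for strongly convex problems and for problem \eqref{eq:fc}. The latter does not require an estimate of the optimal multiplier.

Thirdly, we show that in high dimension no deterministic method improves on \eqref{eq:main} by more than powers of $\lambda$, for any values of $L,G,D,m$ and $\epsilon$ (Theorem~\ref{thm:lower}). This part uses classical constructions.

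The new ingredient is Lemma~\ref{lem:anchor}. Each row of the Jacobian differs from its value at a fixed anchor by an amount controlled by a Bregman distance. Mixing the anchor into the search point gains exactly these Bregman distances, and entropy smoothing gains a Kullback--Leibler divergence. We show that these two gains together pay for the entire variation of the Jacobian, within the accelerated number of steps. Only the Jacobian at the anchor remains to be learned.

Several other ingredients are borrowed. The outer scheme is an accelerated level method \cite{LNN,Lan15}. Anchors come from stochastic variance reduction \cite{JZ}, and mixing the anchor into the search point is the negative momentum of \cite{AZ}. Learning a matrix whenever a step fails is due to \cite{KOS1}. Our way of charging for this learning, by perturbing the dual weights, is in the spirit of width reduction \cite{CKMST}. The step radius is the one used in ball-oracle acceleration \cite{CJJS}, and H\"older continuity is handled as in \cite{Nes15}.

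Section~\ref{sec:method} presents AC-PDL and its analysis. Section~\ref{sec:fc} treats function constraints, and Section~\ref{sec:lower} contains the lower bound.

\subsection{Notation}
The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices. We write $\one$ for the all-ones vector, and inequalities between vectors are componentwise. For $y,y'\in\cS$ we let $\KL(y\|y'):=\sum_i y_i\ln(y_i/y_i')$, and terms of the form $0/0$ are omitted from sums. Constants hidden by $\cO(\cdot)$ are absolute, and $\widetilde\cO(\cdot)$ also hides logarithms. The linearization of $F$ at $p$ is $F_p(z):=F(p)+J(p)(z-p)$. By convexity and \eqref{eq:LG},
\begin{equation}\label{eq:lin}
F_p(z)\le F(z)\le F_p(z)+L\|z-p\|^{1+\rho}\,\one\qquad\text{for all }p,z\in\R^n.
\end{equation}

\section{An adaptive primal-dual level method}\label{sec:method}
AC-PDL keeps an upper and a lower bound on $\Phi^*$. In each phase it reduces their difference $\Delta$ by the factor $8/9$. We describe one phase first.

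A phase starts from an anchor $x_0\in X$ and uses an integer $T\ge4$, which is a guess of the number of steps needed. Its parameters are
\begin{equation}\label{eq:par}
U=\Phi(x_0),\quad \delta=\frac{\Delta}{9},\quad \ell=U-8\delta,\quad \mu=\frac{\delta}{\lambda},\quad \nu=\frac{\mu T}{2},\quad \gamma=\frac{D}{\sqrt T},\quad \widehat G=\frac{\nu}{8\gamma}.
\end{equation}
The matrix to be learned is
\[
A:=J(x_0)-\one\nabla f_1(x_0)^\top .
\]
Its rows have norm at most $G$, and its rank is at most $m-1$. One oracle call gives the product $Av=J(x_0)v-(J(x_0)v)_1\one$. The method stores an approximation $B$ of $A$, with rows $b_i$, and works with the smoothed objective
\begin{align}
S(z)&:=\max_{y\in Y}\{\ip{F(z)}{y}-g(y)-r(y)\},\label{eq:S}\\
r(y)&:=\mu\,\KL(y\|\one/m)+\ip{\theta}{y},\qquad \theta_i:=\mu\min\{1,\|b_i\|^2/\widehat G^2\}.\nonumber
\end{align}
Thus $S$ changes whenever $B$ does. Since $0\le r\le\mu(\ln m+1)=\delta$ on $\cS$, we always have
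\begin{equation}\label{eq:sandwich}
S\le\Phi\le S+\delta .
\end{equation}

\begin{algorithm}[t]
\caption{Gap reduction procedure with input $(x_0,\Delta,T)$}\label{alg:gap}
Define the parameters \eqref{eq:par}. Set $x=\bar x=x_0$ and $B=0$. Repeat the following steps at most $3T$ times, and return \emph{failure} if nothing has been returned by then.
\begin{enumerate}
\item Let $\bar y$ be the maximizer in $S(\bar x)$, and compute
\begin{gather*}
p=\big(1-\tfrac2T\big)\bar x+\tfrac1T x+\tfrac1T x_0,\qquad d=F(x_0)-F_p(x_0),\\
y'\in\cS\ \text{with}\ y_i'\propto\bar y_i e^{-d_i/\nu},\qquad \widetilde J=B+\one\,(y')^\top(J(p)-B).
\end{gather*}
\item Let $Z=\{z\in X:\|z-x\|\le\gamma\}$, $\ \omega(y)=\ip{d}{y}+\nu\,\KL(y\|\bar y)$, and
\[
\Gamma(z,y)=\ip{F_p(x)+\widetilde J(z-x)}{y}-g(y)-\tfrac12\omega(y).
\]
Find $(\tilde z,\tilde y)\in Z\times Y$ with $\max_{Y}\Gamma(\tilde z,\cdot)-\min_{Z}\Gamma(\cdot,\tilde y)\le\delta/4$.
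\item
\begin{enumerate}
\item If $\max_Y\Gamma(\tilde z,\cdot)\le\ell+\delta$, let $q=p+(\tilde z-x)/T$, and let $y$ be the maximizer in $S(q)$. If $S(q)\le S(\bar x)-2\delta/T$, make a \emph{descent step}: set $\bar x=q$.
\item If $\max_Y\Gamma(\tilde z,\cdot)>\ell+\delta$, let $y=\tilde y$ and $C=\{z\in X:\ip{F_p(z)}{y}-g(y)\le\ell\}$. If $C\cap Z=\emptyset$, make a \emph{cutting step}: if $C=\emptyset$ or this is the $T$-th cutting step, return the lower bound $\ell$; otherwise replace $x$ by its projection onto $C$.
\end{enumerate}
\item If Step 3 made neither a descent step nor a cutting step, make a \emph{learning step}: compute
\[
w=(J(x_0)-B)^\top(y-y').
\]
If $w=0$, return \emph{failure}. Otherwise set $v=w/\|w\|$ and replace $B$ by $B+(Av)v^\top$.
\item If $S(\bar x)\le U-2\delta$, return the point $\bar x$.
\end{enumerate}
\end{algorithm}

The procedure is stated in Algorithm~\ref{alg:gap}. In each iteration it replaces $J(p)$ by the known matrix $\widetilde J$ and solves a game on a small ball. The solution proposes either a better point or a cutting plane. If the proposal fails its test, the method improves $B$.

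The points $x,\bar x,p,q$ all lie in $X$, and $d\ge0$ by \eqref{eq:lin}. One iteration uses at most six oracle calls:
\begin{itemize}
\item two for $F_p(x)$ and $F_p(x_0)$, and one for $J(p)^\top y'$;
\item one for $F(q)$ or $J(p)^\top y$;
\item two in a learning step.
\end{itemize}
Step 2 uses no oracle call.

\subsection{Analysis of the gap reduction procedure}
We use two standard inequalities. For $y,y'\in\cS$ and $\xi\in\R^m$,
\begin{align}
\sum_i\frac{(y_i-y_i')^2}{y_i+y_i'}&\le2\sum_i\big(\sqrt{y_i}-\sqrt{y_i'}\big)^2\le2\,\KL(y\|y'),\label{eq:hell}\\
\ip{y}{\xi}&\le\KL(y\|y')+\ln\sum_i y_i'e^{\xi_i}.\label{eq:gibbs}
\end{align}
We also need the three-point inequality for the entropy.

\begin{lemma}\label{lem:three}
If $\bar y$ is the maximizer in $S(\bar x)$, then for all $y\in Y$,
\begin{equation}\label{eq:three}
\ip{F(\bar x)}{y}-g(y)-r(y)\le S(\bar x)-\mu\,\KL(y\|\bar y).
\end{equation}
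\end{lemma}
\begin{proof}
The left side has the form $\psi(y)-\mu h(y)$, where $\psi$ is concave and $h(y)=\sum_i y_i\ln y_i$. Optimality of $\bar y$ and concavity of $\psi$ give $\psi(y)-\psi(\bar y)\le\mu\,h'(\bar y;y-\bar y)$. This directional derivative equals $h(y)-h(\bar y)-\KL(y\|\bar y)$.
\end{proof}

In particular, $\omega$ is finite, continuous and convex on $Y$, so the game in Step 2 has a saddle point. The definition of $y'$ gives $\omega(y)=\omega(y')+\nu\,\KL(y\|y')$. Both terms in the definition of $\omega$ are nonnegative, so for all $y\in Y$,
\begin{align}
2\omega(y)&\ge\ip{d}{y+y'}+\nu\,\KL(y\|y'),\label{eq:om1}\\
2\omega(y)&\ge\nu\,\KL(y\|\bar y)+\nu\,\KL(y'\|\bar y).\label{eq:om2}
\end{align}

The next two lemmas assume that $T$ is as large as unconstrained minimization requires, up to a power of $\lambda$:
\begin{equation}\label{eq:C1}
T^{(1+3\rho)/2}\ge256\,LD^{1+\rho}/\mu .
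\end{equation}
With $\eta:=\mu/(256T)$, this condition reads
\begin{equation}\label{eq:C1b}
L(\gamma/T)^{1+\rho}\le\eta .
\end{equation}
The first of them bounds the variation of the Jacobian. It involves neither $G$ nor any multiplicative closeness between $y$ and $y'$.

\begin{lemma}\label{lem:anchor}
Suppose that \eqref{eq:C1} holds. Then in every iteration, for all $y\in Y$,
\[
\gamma\,\big\|(J(p)-J(x_0))^\top(y-y')\big\|\le\tfrac14\omega(y)+\tfrac14\delta .
\]
\end{lemma}
\begin{proof}
Let $\widehat L:=2\eta T^2/\gamma^2=\nu/(64\gamma^2)$. Since $a^{1+\rho}\le1+a^2$ for $a\ge0$, inequality \eqref{eq:C1b} gives
\begin{equation}\label{eq:holder}
Lt^{1+\rho}\le\eta+\tfrac{\widehat L}{2}t^2\qquad\text{for all }t\ge0 .
\end{equation}
Fix $i$, and let $e_i:=\nabla f_i(x_0)-\nabla f_i(p)$. The function $\varphi(z):=f_i(z)-f_i(p)-\ip{\nabla f_i(p)}{z-p}$ is nonnegative, and $\varphi(x_0)=d_i$. By \eqref{eq:lin} at $x_0$ and \eqref{eq:holder},
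\[
0\le\varphi(x_0-e_i/\widehat L)\le d_i-\|e_i\|^2/(2\widehat L)+\eta .
\]
Hence $\|e_i\|^2\le2\widehat L(d_i+\eta)$. It follows that
\begin{align*}
\gamma\Big\|\sum_i(y_i-y_i')e_i\Big\|
&\overset{(i)}\le\gamma\Big(\sum_i\frac{(y_i-y_i')^2}{y_i+y_i'}\Big)^{1/2}\Big(\sum_i(y_i+y_i')\|e_i\|^2\Big)^{1/2}\\
&\overset{(ii)}\le\tfrac14\big(\nu\,\KL(y\|y')\big)^{1/2}\big(\ip{d}{y+y'}+2\eta\big)^{1/2}\\
&\overset{(iii)}\le\tfrac14\big(\omega(y)+\eta\big).
\end{align*}
Here (i) is the triangle inequality followed by Cauchy--Schwarz. Step (ii) uses \eqref{eq:hell}, the bound on $\|e_i\|$, and $2\gamma(\widehat L/\nu)^{1/2}=1/4$. Step (iii) uses the arithmetic-geometric mean inequality and \eqref{eq:om1}. Finally, $\eta\le\delta$.
\end{proof}

Consequently, a proposal can fail only because $B$ approximates the fixed matrix $A$ poorly.

\begin{lemma}\label{lem:fail}
Suppose that \eqref{eq:C1} holds. Then in every learning step,
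\begin{equation}\label{eq:wlarge}
\gamma\|w\|>\tfrac14\omega(y)+\tfrac12\delta .
\end{equation}
\end{lemma}
\begin{proof}
Let $y$ be the vector chosen in Step 3, and suppose that \eqref{eq:wlarge} is false. Since $\one^\top y=1$,
\[
(J(p)-\widetilde J)^\top y=(J(p)-B)^\top(y-y')=(J(p)-J(x_0))^\top(y-y')+w .
\]
By Lemma~\ref{lem:anchor}, $\gamma\|(J(p)-\widetilde J)^\top y\|\le\frac12\omega(y)+\frac34\delta$. Since $F_p(z)=F_p(x)+J(p)(z-x)$, we obtain for all $z\in Z$
\begin{equation}\label{eq:two}
\Gamma(z,y)-\tfrac34\delta\ \le\ \ip{F_p(z)}{y}-g(y)\ \le\ \Gamma(z,y)+\omega(y)+\tfrac34\delta .
\end{equation}
We show that Step 3 then makes a descent step or a cutting step, which is a contradiction.

In case (b) we have $y=\tilde y$, and Step 2 gives $\min_Z\Gamma(\cdot,y)>\ell+\frac34\delta$. The left inequality in \eqref{eq:two} shows that $C\cap Z=\emptyset$, so a cutting step is made.

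In case (a) we have $q=(1-\frac2T)\bar x+\frac1T\tilde z+\frac1Tx_0$ and $\|q-p\|\le\gamma/T$. By \eqref{eq:lin}, \eqref{eq:C1b}, and the fact that $F_p$ is affine,
\[
F(q)\le F_p(q)+\eta\one\le\big(1-\tfrac2T\big)F(\bar x)+\tfrac1TF_p(\tilde z)+\tfrac1T\big(F(x_0)-d\big)+\eta\one .
\]
Take the inner product with $y$ and subtract $g(y)+r(y)$. The left side becomes $S(q)$, and
\begin{align*}
S(q)&\overset{(i)}\le\big(1-\tfrac2T\big)\big[S(\bar x)-\mu\,\KL(y\|\bar y)\big]+\tfrac1T\big[\ip{F_p(\tilde z)}{y}-g(y)+U-\ip{d}{y}\big]+\eta\\
&\overset{(ii)}\le\big(1-\tfrac2T\big)S(\bar x)+\tfrac1T\big[U+\ip{F_p(\tilde z)}{y}-g(y)-\omega(y)\big]+\eta\\
&\overset{(iii)}\le\big(1-\tfrac2T\big)S(\bar x)+\tfrac1T(U+\ell+2\delta)\\
&=S(\bar x)-\tfrac2T\big(S(\bar x)-U+3\delta\big).
\end{align*}
Step (i) uses \eqref{eq:three}, $r\ge0$, and $\ip{F(x_0)}{y}-g(y)\le U$. Step (ii) uses $(1-\frac2T)\mu\ge\mu/2=\nu/T$. Step (iii) uses the right inequality in \eqref{eq:two}, $\Gamma(\tilde z,y)\le\ell+\delta$, and $\eta\le\delta/(4T)$.

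At the start of each iteration we have $S(\bar x)>U-2\delta$. This follows from \eqref{eq:sandwich} in the first iteration and from Step 5 afterwards. Hence $S(q)\le S(\bar x)-2\delta/T$, and a descent step is made.
\end{proof}

It remains to count the learning steps. The perturbation $\theta$ in \eqref{eq:S} is designed so that, for large $T$, a learning step is worth as much as a descent step.

\begin{lemma}\label{lem:learn}
At most $m-1$ learning steps update $B$, and none of them increases $S$. Suppose in addition that \eqref{eq:C1} holds and that $G\le\widehat G$, that is,
\begin{equation}\label{eq:C2}
T^{3/2}\ge16\,GD/\mu .
\end{equation}
Then every learning step decreases $S(\bar x)$ by at least $2\delta/T$.
\end{lemma}
\begin{proof}
We claim that $B=AP$, where $P$ is the orthogonal projector onto the span of the previous vectors $v$, and that these vectors are orthonormal and lie in the row space of $A$. This holds initially. If it holds before a learning step, then $\one^\top(y-y')=0$ gives $w=(I-P)A^\top(y-y')$. So the new vector $v$ lies in the row space of $A$ and satisfies $Pv=0$, and the claim is preserved.

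Hence there are at most $\operatorname{rank}A\le m-1$ updates. With $s:=Av$, an update increases $\|b_i\|^2$ by $s_i^2$. Thus $\theta$ does not decrease, and $S$ does not increase.

Now assume \eqref{eq:C1} and \eqref{eq:C2}. Then $|s_i|\le\widehat G$ for all $i$. Also $\|w\|=\ip{w}{v}=\ip{y-y'}{s}$. Let
\[
\Sigma:=\sum_i\bar y_is_i^2/\widehat G^2 .
\]
Apply \eqref{eq:gibbs} with $\xi=\pm s/\widehat G$, and use $e^a\le1+a+a^2$ for $|a|\le1$. This gives
\[
\ip{y-\bar y}{s}/\widehat G\le\KL(y\|\bar y)+\Sigma,\qquad \ip{\bar y-y'}{s}/\widehat G\le\KL(y'\|\bar y)+\Sigma .
\]
Add these inequalities, multiply by $\gamma\widehat G=\nu/8$, and use \eqref{eq:om2}. We get
\[
\gamma\|w\|\le\tfrac14\omega(y)+\tfrac14\nu\Sigma .
\]
Comparison with \eqref{eq:wlarge} shows that $\Sigma>2\delta/\nu$.

The rows of $B=AP$ have norm at most $G\le\widehat G$ before and after the update. Hence $\theta_i$ increases by exactly $\mu s_i^2/\widehat G^2$. Let $S^+$ be the smoothed objective after the update. By \eqref{eq:three} and \eqref{eq:gibbs},
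\[
S^+(\bar x)-S(\bar x)\le\mu\max_{u\in Y}\Big\{-\KL(u\|\bar y)-\sum_iu_i\frac{s_i^2}{\widehat G^2}\Big\}\le\mu\ln\sum_i\bar y_ie^{-s_i^2/\widehat G^2}\le-\frac{\mu\Sigma}{2}.
\]
The last step uses $e^{-a}\le1-a/2$ on $[0,1]$. Finally, $\mu\Sigma/2>\mu\delta/\nu=2\delta/T$.
\end{proof}

\begin{proposition}\label{prop:gap}
Algorithm~\ref{alg:gap} has the following properties.
\begin{enumerate}
\item[(a)] If it returns a point $\bar x$, then $\Phi(\bar x)\le\Phi(x_0)-\Delta/9$.
\item[(b)] If it returns the lower bound $\ell=\Phi(x_0)-8\Delta/9$, then a vector $\hat y\in Y$ with $\Psi(\hat y)\ge\ell$ can be computed without further oracle calls.
\item[(c)] If \eqref{eq:C1} holds, and either $T\ge m$ or \eqref{eq:C2} holds, then it does not return failure.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) follows from Step 5 and \eqref{eq:sandwich}.

For (b), let $\chi_j(z):=\ip{F_{p_j}(z)}{y_j}-g(y_j)$ be the affine function used in the $j$-th cutting step. We claim that no $z\in X$ satisfies $\chi_j(z)\le\ell$ for all $j$. This is clear if some set $C$ was empty. Otherwise there were $T$ cutting steps. Suppose that such a $z$ exists. In each cutting step, the projection $x^+$ of $x$ onto $C$ satisfies $\|x^+-x\|>\gamma$, and therefore
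\[
\|x^+-z\|^2\le\|x-z\|^2-\|x^+-x\|^2<\|x-z\|^2-\gamma^2 .
\]
This cannot happen $T$ times, because $\|x_0-z\|^2\le D^2=T\gamma^2$. The claim follows.

By the minimax theorem, there are convex weights $\pi_j$ with $\sum_j\pi_j\chi_j\ge\ell$ on $X$. Let $\hat y=\sum_j\pi_jy_j$. By \eqref{eq:lin} and the convexity of $g$,
\[
\ip{F(z)}{\hat y}-g(\hat y)\ge\sum_j\pi_j\chi_j(z)\ge\ell\qquad\text{for all }z\in X.
\]

For (c), Lemma~\ref{lem:fail} excludes $w=0$. The value $S(\bar x)$ starts at most at $U$ and never increases. So the procedure returns as soon as $T$ steps have each decreased this value by at least $2\delta/T$. Descent steps are of this kind. The procedure also returns at the $T$-th cutting step. By Lemma~\ref{lem:learn}, either there are fewer than $m\le T$ learning steps, or all learning steps are also of this kind. In both cases the procedure returns within $3T$ iterations.
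\end{proof}

\subsection{AC-PDL for saddle point problems}
Parts (a) and (b) of Proposition~\ref{prop:gap} hold for every $T$. We can therefore find a suitable $T$ by doubling. The complete method is Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\caption{Auto-Conditioned Primal-Dual Level Method (AC-PDL)}\label{alg:main}
\textbf{Input}: a point $a\in X$ and a tolerance $\epsilon>0$.

Let $\hat y$ be a maximizer in $\Phi(a)$. Let $\hat x$ minimize $\ip{F_a(z)}{\hat y}-g(\hat y)$ over $z\in X$, and let $\underline\Phi$ be the minimal value. While $\Delta:=\Phi(\hat x)-\underline\Phi>\epsilon$, perform the following phase.
\begin{enumerate}
\item Run Algorithm~\ref{alg:gap} with input $(\hat x,\Delta,T)$ for $T=4,8,16,\dots$, until it does not return failure. If it returns a point, take this point as $\hat x$. If it returns a lower bound, take this bound as $\underline\Phi$ and update $\hat y$ by Proposition~\ref{prop:gap}(b).
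\item Perform this step only once, in the first phase after whose Step 1 at least $m$ oracle calls have been made in total. Compute $J(a)$ with $m$ calls. Find a saddle point $(x^\circ,y^\circ)$ of $\ip{F_a(z)}{y}-g(y)$ on $X\times Y$, with value $\phi^\circ$. If $\Phi(x^\circ)<\Phi(\hat x)$, set $\hat x=x^\circ$. If $\phi^\circ>\underline\Phi$, set $\underline\Phi=\phi^\circ$ and $\hat y=y^\circ$.
\end{enumerate}
\textbf{Output}: $(\hat x,\hat y)$.
\end{algorithm}

\begin{theorem}\label{thm:main}
Under assumption \eqref{eq:LG}, AC-PDL returns an $\epsilon$-solution of \eqref{eq:sp}, and the number of its oracle calls is bounded by \eqref{eq:main}.
\end{theorem}
\begin{proof}
By \eqref{eq:lin} and Proposition~\ref{prop:gap}(b), we always have $\underline\Phi\le\Psi(\hat y)$. So the output is an $\epsilon$-solution. Define
\[
T_1(\Delta):=\Big(\frac{\lambda LD^{1+\rho}}{\Delta}\Big)^{\frac2{1+3\rho}},\qquad T_2(\Delta):=\Big(\frac{\lambda GD}{\Delta}\Big)^{\frac23},
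\]
and abbreviate $T_1:=T_1(\epsilon)$ and $T_2:=T_2(\epsilon)$.

A run of Algorithm~\ref{alg:gap} costs at most $18T$ calls, and $\mu=\Delta/(9\lambda)$. By Proposition~\ref{prop:gap}(c), Step 1 of a phase with gap $\Delta$ therefore costs
\begin{equation}\label{eq:phase}
\cO\big(1+T_1(\Delta)+\min\{m,T_2(\Delta)\}\big)
\end{equation}
calls. Each phase multiplies $\Delta$ by at most $8/9$, and each phase starts with $\Delta>\epsilon$. The exponents in $T_1(\cdot)$ and $T_2(\cdot)$ are at least $1/2$. Hence the sums of $T_1(\Delta)$ and $T_2(\Delta)$ over all phases are $\cO(T_1)$ and $\cO(T_2)$, respectively. We now bound the total cost in two ways.

\emph{First bound.} For $y\in Y$ we have $\|J(a)^\top(y-\hat y)\|\le G$. At initialization, \eqref{eq:lin} thus gives
\[
\Phi(\hat x)\le\Phi(a)+\ip{J(a)^\top\hat y}{\hat x-a}+GD+LD^{1+\rho}=\underline\Phi+GD+LD^{1+\rho}.
\]
Since $GD/\epsilon\le T_2^{3/2}$ and $LD^{1+\rho}/\epsilon\le(1+T_1)^2$, the number of phases is $\cO(1+T_1+T_2)$. Step 2 costs at most $m+1$ calls, and it occurs only after $m$ calls have been made. So the total cost is $\cO(1+T_1+T_2)$.

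\emph{Second bound.} By \eqref{eq:phase}, the cost up to and including Step 2 is $\cO(m+T_1)$. This also bounds the total cost if Step 2 never occurs. By \eqref{eq:lin} we have $\Phi(x^\circ)\le\phi^\circ+LD^{1+\rho}$, so $\Delta\le LD^{1+\rho}$ after Step 2. Hence $\cO(1+\ln(1+T_1))$ phases remain, and they cost $\cO(T_1+m+m\ln(1+T_1))$ calls. Moreover,
\[
m\ln(1+T_1)\le m\ln m+m\ln(1+T_1/m)\le m\ln m+T_1 .
\]
So the total cost is $\cO(T_1+m\lambda)$. The smaller of the two bounds is \eqref{eq:main}.
\end{proof}

Strong convexity can be exploited by shrinking the primal set in each phase.

\begin{corollary}\label{cor:sc}
Let $\rho=1$, and let $\Phi$ be $\sigma$-strongly convex on $X$, with $\sigma>0$ known. Omit Step 2 of AC-PDL and the updates of $\hat y$. In Step 1, replace $X$ by $\{x\in X:\|x-\hat x\|\le\sqrt{2\Delta/\sigma}\}$ and $D$ by $2\sqrt{2\Delta/\sigma}$. Let $\Delta_0$ be the initial gap, and let $K:=\ln(2+\Delta_0/\epsilon)$. Then the method finds $\hat x$ with $\Phi(\hat x)-\Phi^*\le\epsilon$ using
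\[
\cO\left(\Big(1+\sqrt{\lambda L/\sigma}\Big)K+\min\left\{mK,\ \Big(\frac{\lambda^2G^2}{\sigma\epsilon}\Big)^{1/3}\right\}\right)
\]
oracle calls.
\end{corollary}
\begin{proof}
If $\underline\Phi\le\Phi^*$, then the minimizer $x^*$ satisfies $\frac\sigma2\|\hat x-x^*\|^2\le\Phi(\hat x)-\Phi^*\le\Delta$. So the smaller set contains $x^*$, and by induction every lower bound is valid for $\Phi^*$. With the new value of $D$, the terms in \eqref{eq:phase} are
\[
T_1(\Delta)=\cO\big(\sqrt{\lambda L/\sigma}\big),\qquad T_2(\Delta)=\cO\big((\lambda^2G^2/(\sigma\Delta))^{1/3}\big).
\]
There are $\cO(K)$ phases, and the values $T_2(\Delta)$ are dominated by a geometric series.
\end{proof}

We add three comments on these results.

Firstly, for strongly convex problems, smoothing gives a coupling term of order $\epsilon^{-1/2}$. Corollary~\ref{cor:sc} lowers this to $\epsilon^{-1/3}$. It also gives linear convergence, at a cost of $\cO(m+\sqrt{\lambda L/\sigma})$ calls for each constant-factor reduction of the gap, however large $G$ is.

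Secondly, consider the bilinear problem of \cite{LL} with an $L_f$-smooth function $f$ and $\|y\|_1\le R$ on the dual set. If $\|A\|_{2\to\infty}$ denotes the largest row norm of its coupling matrix, then Theorem~\ref{thm:main} gives
\[
\widetilde\cO\Big(1+\sqrt{L_fD^2/\epsilon}+\min\big\{m,\ (R\|A\|_{2\to\infty}D/\epsilon)^{2/3}\big\}\Big).
\]
When the dual set is the simplex, this improves the coupling term in \cite{LL} by a polynomial factor. When it is a Euclidean ball and $m$ is large, their bound can be the better one, as \cite{OX} requires.

Thirdly, Theorem~\ref{thm:main} counts oracle calls. A run of Algorithm~\ref{alg:gap} stores $\cO(T)$ vectors. Its Step 2 is an explicit convex-concave problem with a matrix of rank at most $3T+1$, which is more expensive than a proximal step. We do not claim a better running time when $F$ is cheap to evaluate.

\section{AC-PDL for function constrained problems}\label{sec:fc}
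Consider problem \eqref{eq:fc}, where $f$ and the $c_i$ are convex on $\R^n$. Assume that $\nabla f$ is $L_f$-Lipschitz, that each $\nabla c_i$ is $L_c$-Lipschitz, and that $\|\nabla c_i\|\le G_c$ on $X$. Assume also that the problem is feasible and has a multiplier $y^*\ge0$, so that
\begin{equation}\label{eq:mult}
f(x)+\sum_iy_i^*c_i(x)\ge f^*\qquad\text{for all }x\in X.
\end{equation}
The oracle is \eqref{eq:oracle} for the map $(f,c_1,\dots,c_m)$. Let $V(x):=\max\{0,c_1(x),\dots,c_m(x)\}$. We seek $\hat x\in X$ with $f(\hat x)-f^*\le\epsilon_1$ and $V(\hat x)\le\epsilon_2$.

For $R>0$, the penalty function $f+RV$ is the maximum of the $m+1$ functions $f,f+Rc_1,\dots,f+Rc_m$. These satisfy \eqref{eq:LG} with $\rho=1$, $L=L_f+RL_c$ and $G=2RG_c$. As in \cite{LL}, we handle the unknown size of $y^*$ by guessing and checking. We start with $R=\epsilon_1/\epsilon_2$ and minimize $f+RV$ by AC-PDL with tolerance $\epsilon_1$. If the output violates $V(\hat x)\le\epsilon_2$, we double $R$ and repeat.

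\begin{corollary}\label{cor:fc}
Let $R^*:=\|y^*\|_1+\epsilon_1/\epsilon_2$. The above procedure stops after at most $1+\lceil\log_2(R^*\epsilon_2/\epsilon_1)\rceil$ runs, with $f(\hat x)-f^*\le\epsilon_1$ and $V(\hat x)\le\epsilon_2$. Each run uses
\[
\cO\left(1+\sqrt{\frac{\lambda(L_f+R^*L_c)D^2}{\epsilon_1}}+\min\left\{m\lambda,\ \Big(\frac{\lambda R^*G_cD}{\epsilon_1}\Big)^{2/3}\right\}\right)
\]
oracle calls.
\end{corollary}
\begin{proof}
The minimum of $f+RV$ on $X$ is at most $f^*$. Hence every run returns a point with
\[
f(\hat x)+RV(\hat x)\le f^*+\epsilon_1 ,
\]
which gives the bound on the objective. By \eqref{eq:mult}, $f(\hat x)\ge f^*-\|y^*\|_1V(\hat x)$. Therefore $(R-\|y^*\|_1)V(\hat x)\le\epsilon_1$, and the test succeeds once $R\ge R^*$. All runs thus have $R\le2R^*$, and Theorem~\ref{thm:main} applies.
\end{proof}

For $\epsilon_1=\epsilon_2=\epsilon$ and fixed constants, the total is $\widetilde\cO(\epsilon^{-2/3})$ calls, with only logarithmic dependence on $m$. It is also $\widetilde\cO(m+\epsilon^{-1/2})$. The procedure uses none of $L_f$, $L_c$, $G_c$ and $\|y^*\|_1$. Linear equality constraints can be included as pairs of inequalities.

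\section{Lower complexity bounds}\label{sec:lower}
We now show that the two terms in \eqref{eq:main} are necessary. For the first, we use the following classical result \cite{NY,GN}. For each $\rho\in[0,1]$ there is $c_\rho>0$ with this property. Suppose that a deterministic method makes $N$ value and gradient queries, on a Euclidean ball of diameter $D$ whose dimension is sufficiently large relative to $N$. Then there is a convex function satisfying the first condition in \eqref{eq:LG} on which the error of the method is at least
\begin{equation}\label{eq:NY}
c_\rho\,LD^{1+\rho}(N+1)^{-(1+3\rho)/2}.
\end{equation}

For the second term, the exponent $2/3$ is due to \cite{KS}. We need its dependence on $m$, so we derive it from a version of Nemirovski's construction \cite{Nem92}.

\begin{lemma}\label{lem:chain}
Let $k\ge0$ and $n\ge2k+2$. Let $w_1\in\R^{2k+1}$ be a unit vector, and put $b=w_1/(2\sqrt{k+1})$. Suppose that a deterministic method makes $k$ queries $(u_t,y_t)\mapsto(Mu_t,M^\top y_t)$ and then outputs $\hat x\in\R^n$. Then there is a matrix $M\in\R^{(2k+1)\times n}$ with $\|M\|\le1$ such that $Mx=b$ has a solution of norm $1$, while
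\[
\|M\hat x-b\|\ge\frac1{2(k+1)} .
\]
\end{lemma}
\begin{proof}
We build orthonormal families $v_1,\dots,v_{k+1}$ and $w_1,\dots,w_{k+1}$. With $w_{k+2}:=0$, we then set
\[
M=\tfrac12\sum_{j=1}^{k+1}(w_j-w_{j+1})v_j^\top .
\]
On receiving the $t$-th query, choose $v_t$ orthogonal to $u_1,\dots,u_t$, and choose $w_{t+1}$ orthogonal to $y_1,\dots,y_t$. At the end, choose $v_{k+1}$ orthogonal to $u_1,\dots,u_k$ and $\hat x$. The dimensions allow all these choices.

In the products $Mu_t$ and $M^\top y_t$, the terms with $j>t$ vanish. So the $t$-th answer depends only on vectors that have already been chosen, and the construction is consistent.

Clearly $\|M\|\le1$, and the unit vector $\sum_jv_j/\sqrt{k+1}$ solves $Mx=b$. For $\zeta:=\sum_jw_j$ we have $M^\top\zeta=v_{k+1}/2$. Hence $\ip{\zeta}{b-M\hat x}=1/(2\sqrt{k+1})$, while $\|\zeta\|=\sqrt{k+1}$.
\end{proof}

\begin{theorem}\label{thm:lower}
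Fix $L,G\ge0$, $D,\epsilon>0$, $\rho\in[0,1]$ and $m\ge1$. Let $Y=\cS$ and $g=0$, and let $X$ be the ball of radius $D/2$ around the origin. Suppose that a deterministic method uses at most $N$ calls to \eqref{eq:oracle} and finds $\hat x\in X$ with $\Phi(\hat x)-\Phi^*\le\epsilon$ for every convex $F$ satisfying \eqref{eq:LG}. If $n$ is sufficiently large relative to $N$, then
\[
N+1\ge\max\left\{\Big(\frac{c_\rho LD^{1+\rho}}{\epsilon}\Big)^{\frac2{1+3\rho}},\ \min\left\{\frac m8,\ \Big(\frac{GD}{32\,\epsilon}\Big)^{\frac23}\right\}\right\}.
\]
\end{theorem}
\begin{proof}
If all the $f_i$ are equal, the second condition in \eqref{eq:LG} holds trivially, and a call to \eqref{eq:oracle} can be simulated by one value and gradient query. So \eqref{eq:NY} gives the first bound.

For the second, we may assume that $m\ge8N+2$, since otherwise $N+1>m/8$. Let $k=2N$. For $M$ and $b$ as in Lemma~\ref{lem:chain}, take the $8N+2$ affine functions
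\[
\pm\tfrac G2\big(Mx-\tfrac D2b\big)_i,\qquad i=1,\dots,4N+1,
\]
and repeat one of them to obtain $m$ functions. The rows of $M$ have norm at most $1$, so \eqref{eq:LG} holds. Also $\Phi(x)=\frac G2\|Mx-\frac D2b\|_\infty$ and $\Phi^*=0$.

One call to \eqref{eq:oracle} can be simulated by two queries of the kind in Lemma~\ref{lem:chain}. Applying that lemma to the output $2\hat x/D$, we obtain a matrix $M$ for which
\[
\epsilon\ge\Phi(\hat x)\ge\frac G2\cdot\frac{\|M\hat x-\frac D2b\|}{\sqrt{4N+1}}\ge\frac{GD}{8(2N+1)\sqrt{4N+1}}\ge\frac{GD}{32(N+1)^{3/2}} .\qedhere
\]
\end{proof}

\section{Concluding remarks}
Theorems~\ref{thm:main} and~\ref{thm:lower} determine the deterministic oracle complexity of problem \eqref{eq:sp} in high dimension, up to powers of $\log m$. It is the sum of the complexity of minimizing one function and the complexity of solving one matrix game. In this sense nonlinear constraints are no harder than linear ones, and AC-PDL attains the bound without knowing the smoothness or the coupling constants.

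Several questions remain open. We have not determined the exact powers of $\log m$, and our lower bound does not cover randomized methods. The analysis uses that the coupling is affine in $y$. Finally, we do not know whether the same complexity can be reached with a bounded number of stored vectors and one proximal step per iteration, as in the methods of \cite{LL}.

\end{document}
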